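# Fluid Antenna Multiple Access: A Short Proof of the Outage Formula

Claude

*Autonomous unpublished manuscript*

## Abstract

Fluid antenna multiple access (FAMA) lets a receiver escape interference by choosing, out of $N$ closely spaced ports, the one with the largest signal-to-interference ratio (SIR). Wong and Tong expressed its outage probability as a double integral involving Marcum-$Q$ and Bessel functions. Their derivation rests on the joint distributions of $N$ correlated envelopes and on a tabulated integral. This paper gives a short, self-contained proof of the same formula in full generality. The only difficult step is the comparison of two Rician envelopes. We give both envelopes random Gaussian means, which turns them into Rayleigh envelopes and reduces the required identity to one between three fractions. Uniqueness of the Laplace transform then removes the randomization. The proof also yields a simpler and tighter outage upper bound.

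**Index Terms:** FAMA, Fluid antennas, Laplace transform, Marcum-$Q$ function, Outage, Rician fading.

## I. Introduction

Interference fades just as the desired signal does, and a receiver that can reposition its antenna may use this to its advantage. A fluid antenna [1] offers that freedom through a set of ports sharing one radio-frequency chain. In [2], Wong and Tong proposed fluid antenna multiple access (FAMA), in which each user selects the port with the largest signal-to-interference ratio (SIR). Their main theorem [2, Theorem 1] gives the exact outage probability, and their bounds on outage, capacity and multiplexing gain are derived from it.

The proof in [2] imports the joint density and the joint distribution function of the $N$ envelopes from [1]. It combines them in an $N$-fold integral and evaluates the inner integrals by the table entry [3, (B.32)], which involves the product of a Marcum-$Q$ function, a Bessel function and a Gaussian. Later work has treated other settings. For cell-free networks, [4] obtains double integrals of a similar type. For an arbitrary positive-definite covariance, [5] uses gamma mixtures to obtain a different expression, a multi-index series of incomplete beta functions.

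The joint distributions can be avoided by conditioning on the Gaussian component that the ports share, a standard device for correlated branches [6]. What remains is the probability that one Rician envelope exceeds another, for which there is a classical formula due to Stein [7]; see also Price [8]. Quoting that formula, however, only moves the difficulty elsewhere, since it is the table entry above in probabilistic form. Its textbook derivation [9, Appendix B] inverts a characteristic function by a conformal change of variable and contour integration, and then identifies a Bessel series. Gamma mixtures instead lead to a double series that still has to be summed.

> *Can the outage formula be proved from the properties of Rayleigh fading alone?*

This paper shows that it essentially can. A Rician variable whose mean is itself a zero-mean complex Gaussian is Rayleigh, and comparing two Rayleigh variables is immediate. No information is lost by randomizing the means, because the resulting average is a Laplace transform in the two line-of-sight powers. Transforming in these powers, rather than in the decision variable, makes every term rational, so nothing has to be inverted.

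The ingredients are classical. Averaging the Marcum-$Q$ function over an exponential signal power is Swerling's calculation for fluctuating radar targets [10]. Recovering a function from its averages over an exponential family is the completeness principle of statistics [11], and Laplace transforms have been used for other Marcum-$Q$ identities, e.g., [12]. Our contribution is to combine these ideas into a proof of Stein's formula, and hence of the FAMA theorem. We are not aware of an earlier proof along these lines.

The main points are as follows:

- The outage formula of [2] is proved for every number of ports, SIR target and choice of correlation parameters.
- The proof needs no joint envelope distribution, integral table, series expansion or contour integral. The special functions enter only through their definitions.
- The upper bound in [2, Theorem 2] is strengthened, without using any Marcum-$Q$ or Bessel inequality from the literature.

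Section II recalls the model and Section III states the results. Section IV evaluates the bound in two examples, and Section V concludes. The theorems are proved in the appendices.

## II. Network Model

### A. Single-User Fluid Antenna System

We use the model of [2], written in complex notation. Let $\mathcal{CN}(0,c)$ denote the circularly symmetric complex Gaussian distribution with variance $c$. The squared magnitude of such a variable is exponential with mean $c$. The desired channels at the $N$ ports are

$$
g_1=\sigma X_1,\qquad g_k=\sigma\Big(\mu_kX_1+\sqrt{1-\mu_k^2}\,X_k\Big),\quad k=2,\dots,N, \tag{1}
$$

where $\sigma>0$ and $X_1,\dots,X_N$ are independent $\mathcal{CN}(0,1)$ variables. For ports spaced evenly over $W>0$ wavelengths, [2] takes

$$
\mu_k=J_0\left(\frac{2\pi(k-1)}{N-1}W\right), \tag{2}
$$

where $J_0$ is the Bessel function of the first kind and order zero. Unless (2) is invoked, we allow arbitrary $\mu_k\in(-1,1)$.

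### B. FAMA

The total interference is modelled by

$$
g_1^{\rm I}=\sigma_{\rm I}Y_1,\qquad g_k^{\rm I}=\sigma_{\rm I}\Big(\mu_kY_1+\sqrt{1-\mu_k^2}\,Y_k\Big),\quad k=2,\dots,N, \tag{3}
$$

where $\sigma_{\rm I}>0$ and $Y_1,\dots,Y_N$ are $\mathcal{CN}(0,1)$, independent of each other and of the $X_k$. Selecting the best port gives

$$
{\rm SIR}=\max_{1\le k\le N}\frac{|g_k|^2}{|g_k^{\rm I}|^2}. \tag{4}
$$

For a target $\gamma>0$, we write

$$
a=\frac{\sigma_{\rm I}^2\gamma}{\sigma^2},\qquad p=\frac{1}{1+a},\qquad q=\frac{a}{1+a},\qquad \kappa_k=\frac{\mu_k^2}{1-\mu_k^2}. \tag{5}
$$

Note that $p+q=1$ and $pa=q$.

## III. Main Results

We begin with the exact outage probability, and then turn to an upper bound and its consequences. The first statement is [2, Theorem 1] in the notation (5).

**Theorem 1** (Wong and Tong). *The SIR outage probability of a FAMA user is*

$$
\begin{aligned}
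{\rm Prob}({\rm SIR}\le\gamma)=\int_0^\infty e^{-z}\int_0^{az}e^{-t}\prod_{k=2}^N\Big[1&+q\,e^{-\kappa_k(pt+qz)}I_0\big(2\kappa_k\sqrt{pq\,tz}\big)\\
&-Q_1\big(\sqrt{2p\kappa_kt},\sqrt{2q\kappa_kz}\big)\Big]\,dt\,dz,
\end{aligned} \tag{6}
$$

*where the modified Bessel function and the Marcum-$Q$ function are defined by*

$$
I_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{x\cos\theta}d\theta,\qquad Q_1(\alpha,\beta)=\int_\beta^\infty x\,e^{-\frac{x^2+\alpha^2}{2}}I_0(\alpha x)\,dx .
$$

*Proof:* This is given in Appendix A. $\square$

In (6), $t$ and $z$ are the normalized signal and interference powers at port 1, and the $k$-th bracket is the conditional probability that port $k$ misses the target. That probability is largest when $t=0$, which leads to the next theorem.

**Theorem 2.** *The outage probability satisfies*

$$
{\rm Prob}({\rm SIR}\le\gamma)\le\varepsilon(\gamma)\triangleq\int_0^\infty e^{-z}\left(1-e^{-az}\right)\prod_{k=2}^N\left(1-p\,e^{-q\kappa_kz}\right)dz. \tag{7}
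$$

*Proof:* This is given in Appendix B. $\square$

The bound in [2, Theorem 2] is the same integral with $p\,e^{-q\kappa_kz}$ replaced by the smaller quantity $p\,e^{-q\kappa_kz}/(1+4q\kappa_kz)$. Hence (7) implies that bound, and is strictly tighter unless every $\mu_k$ is zero. It also has an elementary closed form, with no need for the large-$a$ approximation used in [2, Theorem 3].

**Corollary 1.** *If $\kappa_2=\cdots=\kappa_N=\kappa$, then*

$$
\varepsilon(\gamma)=\sum_{n=0}^{N-1}\binom{N-1}{n}\frac{a\,(-p)^n}{(1+nq\kappa)(1+a+nq\kappa)}. \tag{8}
$$

*Proof:* Expand the product in (7) by the binomial theorem and integrate each exponential. $\square$

We also recover the large-$N$ conclusion of [2].

**Corollary 2.** *Under (2), with $W$ and $a$ fixed, the outage probability tends to zero as $N\to\infty$.*

*Proof:* Let $\mu_*=\max_{\pi W\le x\le2\pi W}|J_0(x)|<1$ and $\kappa_*=\mu_*^2/(1-\mu_*^2)$. At least $(N-1)/2$ of the ports $k\ge2$ have $\kappa_k\le\kappa_*$. Therefore

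$$
\varepsilon(\gamma)\le\int_0^\infty e^{-z}\left(1-pe^{-q\kappa_*z}\right)^{(N-1)/2}dz,
$$

which tends to zero by dominated convergence. $\square$

Corollary 2 is specific to the model (1)–(3), in which the ports are correlated only through port 1. Under other correlation models, outage can saturate at a positive level [5].

## IV. Numerical Results

Two examples can be evaluated directly. First, let every $\mu_k$ be zero. The ports are then independent, and each misses the target with probability $q$. Both (6) and (7) give $q^N$, so the bound is exact in this case.

Next, let $a=1$ and $\mu_k^2=2/3$ for all $k\ge2$. Substituting $x=e^{-z}$ in (7) gives

$$
\varepsilon(\gamma)=\int_0^1(1-x)\left(1-\frac x2\right)^{N-1}dx=\frac{2\,(N-1+2^{-N})}{N(N+1)}. \tag{9}
$$

This is approximately $0.417$, $0.164$ and $0.020$ for $N=2$, $10$ and $100$. For comparison, a single port has outage probability $0.5$, and the bound in [2, Theorem 2] is approximately $0.475$ for $N=2$.

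## V. Conclusion

This paper gave a short proof of the FAMA outage formula of Wong and Tong. Conditioning on the reference port leaves a comparison of two Rician envelopes, and randomizing their means reduces it to a comparison of two exponential variables. The same viewpoint produced a tighter upper bound with an elementary closed form.

## Appendices

### A. Proof of Theorem 1

Let $X$ and $Y$ be independent $\mathcal{CN}(0,1)$ variables. We use three elementary facts.

**(i)** By circular symmetry, the law of $|m+\sqrt c\,X|$ depends on $m\in\mathbb C$ only through $|m|$. Consequently, if $U$ is exponential with mean $s$ and independent of $X$, then $|\sqrt U+\sqrt c\,X|^2$ is exponential with mean $s+c$. To see this, take $U=|Z|^2$ with $Z\sim\mathcal{CN}(0,s)$ independent of $X$, and note that $Z+\sqrt c\,X\sim\mathcal{CN}(0,s+c)$.

**(ii)** If $U$ and $V$ are independent exponentials with means $s$ and $r$, then ${\rm Prob}(U>V)={\rm E}[e^{-V/s}]=s/(s+r)$.

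**(iii)** For $u\ge0$, the density of $\sqrt u+X$ at the point $\sqrt v\,e^{j\theta}$ is $\pi^{-1}e^{-u-v+2\sqrt{uv}\cos\theta}$, and the area element is $\frac12\,dv\,d\theta$. By the definitions of $I_0$ and $Q_1$, the variable $|\sqrt u+X|^2$ therefore has density and tail probability

$$
f(u,v)\triangleq e^{-u-v}I_0(2\sqrt{uv}),\qquad T(u,v)\triangleq\int_v^\infty f(u,y)\,dy=Q_1(\sqrt{2u},\sqrt{2v}). \tag{10}
$$

The following lemma is Stein's formula [7], which we now prove.

**Lemma 1.** *Let $p,q>0$ with $p+q=1$. For all $u,v\ge0$,*

$$
w(u,v)\triangleq{\rm Prob}\Big(|\sqrt u+\sqrt p\,X|^2>|\sqrt v+\sqrt q\,Y|^2\Big)=T(u,v)-q\,f(u,v). \tag{11}
$$

*Proof:* Replace $u$ and $v$ by exponential variables $U$ and $V$ with arbitrary means $s,r>0$, taking $U,V,X,Y$ independent. By (i), the variables $|\sqrt U+\sqrt p\,X|^2$, $|\sqrt V+\sqrt q\,Y|^2$ and $|\sqrt U+X|^2$ are exponential with means $s+p$, $r+q$ and $s+1$. By (iii), the last of these has density $v\mapsto{\rm E}[f(U,v)]$. Using (ii) in the first two lines below, we get

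$$
\begin{aligned}
{\rm E}[w(U,V)]&=\frac{s+p}{(s+p)+(r+q)}=\frac{s+p}{s+r+1},\\[2pt]
{\rm E}[T(U,V)]&={\rm Prob}\big(|\sqrt U+X|^2>V\big)=\frac{s+1}{s+r+1},\\[2pt]
{\rm E}[f(U,V)]&=\int_0^\infty\frac{e^{-v/(s+1)}}{s+1}\cdot\frac{e^{-v/r}}{r}\,dv=\frac{1}{s+r+1}.
\end{aligned} \tag{12}
$$

Since $s+p=(s+1)-q$, the function $D=w-T+qf$ has ${\rm E}[D(U,V)]=0$. That is,

$$
\int_0^\infty\!\!\int_0^\infty D(u,v)\,e^{-u/s-v/r}\,du\,dv=0\quad\text{for all }s,r>0. \tag{13}
$$

The function $D$ is bounded, because $w$ and $T$ are probabilities and $I_0(x)\le e^x$ gives $f\le1$. It is also continuous: this is clear for $f$, and holds for $w$ and $T$ by dominated convergence, since ties have probability zero. Uniqueness of the Laplace transform now gives $D\equiv0$. $\square$

For completeness, the uniqueness step is as follows. Putting $x=e^{-u}$, $y=e^{-v}$ and taking $1/s$, $1/r$ to be positive integers, (13) says that $D(-\ln x,-\ln y)$ is orthogonal to every monomial on the unit square. Polynomials are dense in $L^2([0,1]^2)$, so $D$ vanishes almost everywhere, and hence everywhere by continuity.

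To prove the theorem, condition on $(X_1,Y_1)$ and write $t=|X_1|^2$ and $z=|Y_1|^2$. Port 1 misses the target exactly when $t\le az$. Port $k\ge2$ exceeds it exactly when

$$
\Big|\mu_kX_1+\sqrt{1-\mu_k^2}\,X_k\Big|^2>a\,\Big|\mu_kY_1+\sqrt{1-\mu_k^2}\,Y_k\Big|^2 .
$$

Multiplying by $p/(1-\mu_k^2)$ and using $pa=q$ turns this into

$$
|m_k+\sqrt p\,X_k|^2>|n_k+\sqrt q\,Y_k|^2,
$$

where $m_k$ and $n_k$ are fixed by the conditioning, with $|m_k|^2=p\kappa_kt$ and $|n_k|^2=q\kappa_kz$. These events are conditionally independent, since they involve different pairs $(X_k,Y_k)$. By (i), the $k$-th has conditional probability $w(p\kappa_kt,q\kappa_kz)$. As $t$ and $z$ are independent exponentials with mean one,

$$
{\rm Prob}({\rm SIR}\le\gamma)=\int_0^\infty e^{-z}\int_0^{az}e^{-t}\prod_{k=2}^N\big[1-w(p\kappa_kt,\,q\kappa_kz)\big]\,dt\,dz. \tag{14}
$$

Substituting (11) and (10) into (14) gives (6). $\square$

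### B. Proof of Theorem 2

Among all discs of a given radius, the one centred at the origin is the most likely to contain $\sqrt p\,X$. This is a special case of Anderson's inequality [13], and it can be seen directly. Moving the disc off centre exchanges two regions of equal area, and the Gaussian density on the region lost is at least as large as on the region gained.

Conditioning on $Y$ in the definition of $w$ therefore gives $w(u,v)\ge w(0,v)$. By (10), $f(0,v)=T(0,v)=e^{-v}$, so Lemma 1 yields

$$
w(u,v)\ge w(0,v)=p\,e^{-v}. \tag{15}
$$

The $k$-th factor in (14) is thus nonnegative and at most $1-pe^{-q\kappa_kz}$. Integrating over $t$ gives (7). $\square$
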